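\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\qedsymbol}{\hspace{\fill}\rule{1.5ex}{1.5ex}}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\qedsymbol\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{No P-Matrix Has Order Three: The Hershkowitz--Johnson Conjecture in Arbitrary Dimension for Two Classes of Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
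\maketitle

\begin{abstract}
\noindent Hershkowitz and Johnson asked in 1986 whether a real matrix all of whose powers are P-matrices must have positive eigenvalues, and proved that it must in dimension at most four. The smallest obstacle is an eigenvalue of argument $2\pi/3$, which sums of principal minors cannot exclude once the dimension is five or more. We prove that, in every dimension, the identity is the only P-matrix whose cube is the identity. The proof computes the degree of a piecewise linear map modulo three. As a consequence, Kellogg's eigenvalue wedge for $3\times3$ matrices holds for diagonalizable P-matrices of any size with spectrum $\{1,e^{\ii\theta},e^{-\ii\theta}\}$. We then prove the conjecture for two classes of matrices of arbitrary size. In the first, all eigenvalues but at most one have the same modulus, and all arguments are multiples of $2\pi/3^a$ for some $a$. In the second, every positive eigenvalue is simple and has a right or a left eigenvector without zero entries. The full conjecture is not settled here.
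\end{abstract}

\section{Introduction and Motivation}

A real square matrix is a P-matrix if all its principal minors are positive. This class governs the unique solvability of linear complementarity problems \cite{CPS} and the global injectivity of maps on rectangles \cite{GN}. It contains the positive definite matrices, the totally positive matrices and the nonsingular M-matrices. The subject of this paper is the effect of the P-property on eigenvalues when it is imposed on every power of a matrix.

For a single matrix the effect is known. Kellogg \cite{Kel} showed that the eigenvalues of an $n\times n$ P-matrix, $n\ge2$, satisfy $|\arg\lambda|<\pi-\pi/n$. Hershkowitz \cite{Her} showed that a list of complex numbers is the spectrum of a P-matrix exactly when its elementary symmetric functions are positive. In high dimension, therefore, an eigenvalue of a P-matrix can lie almost anywhere.

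Much more is expected when all powers are P-matrices, as happens for positive definite and for totally positive matrices. Hershkowitz and Johnson \cite{HJ} asked whether all eigenvalues must then be positive, and proved this for $n\le4$. We call the affirmative answer the \emph{Hershkowitz--Johnson conjecture}. Hershkowitz and Keller \cite{HK} studied the related stability questions for P-matrices whose square is a P-matrix, and Kushel \cite{Ku1,Ku2} treated such questions under further positivity or dominance assumptions. Background on these classes and on their powers can be found in \cite{JST,JMT}. To our knowledge the conjecture is open.

Sums of principal minors force every eigenvalue to be a positive multiple of a root of unity of odd order, but they cannot finish the proof. With $\omega=e^{2\pi\ii/3}$, the two lists
\begin{equation}\label{eq:lists}
(1,\,1,\,1,\,\omega,\,\omega^2)\qquad\text{and}\qquad(2,\,\tfrac12,\,1,\,\omega,\,\omega^2)
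\end{equation}
have positive elementary symmetric functions, and so do all their powers. Each power of each list is thus the spectrum of some P-matrix. Further progress has to use the position of the eigenvectors relative to the coordinate axes.

We give two arguments of this kind, one suited to each list in (\ref{eq:lists}). The first is topological and shows that no P-matrix has multiplicative order three, whatever its size and the multiplicities of its eigenvalues. It yields the conjecture when all but at most one of the eigenvalues share a modulus and the roots of unity involved have order a power of three. For other odd orders we obtain a lower bound on the number of nonreal eigenvalues. The second argument is combinatorial and permits any number of distinct moduli. It yields the conjecture when the positive eigenvalues are simple and satisfy a condition on the zeros of their eigenvectors; in particular, it covers normal matrices with simple positive eigenvalues. These results fall short of the full conjecture, and Section~\ref{sec:concl} says what remains.

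Three ideas are borrowed. Comparing the degree of a map that is constant on orbits with the degree of the identity is the classical route to Newman's theorem on periodic transformations \cite{New,Dre}. There the map is an average over the orbit. What is new here is that the coordinatewise \emph{median} of the orbit can be controlled by the P-property alone. The bound for other orders uses a Borsuk--Ulam theorem of Adams, Bush and Frick \cite{ABF}. Passing from principal minors to a diagonal similarity, as the second argument does, is a theme of Loewy \cite{Loe}; we prove directly the case that we need.

Section~\ref{sec:form} fixes notation and records what sums of minors imply. Section~\ref{sec:finite} treats matrices of finite order and spectra concentrated on one circle. Section~\ref{sec:simple} treats simple positive eigenvalues, and Section~\ref{sec:concl} concludes. The longer proofs are collected in Appendices \ref{app:spec}--\ref{app:simple}.

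\section{Preliminaries and Problem Formulation}\label{sec:form}

\subsection{P-matrices and their powers}

Matrices are real unless stated otherwise. For $S\subseteq\{1,\dots,n\}$, $A[S]$ is the principal submatrix of $A$ on $S$, with $\det A[\emptyset]=1$. The entrywise product of two vectors is $x\circ y$, and inequalities between vectors are entrywise. Eigenvalues are counted with algebraic multiplicity, and \emph{simple} means of algebraic multiplicity one. The \emph{order} of $A$ always means the least $N\ge1$ with $A^N=I$.

We use the criterion of Fiedler and Pt\'ak \cite{FP}: $A$ is a P-matrix if and only if
\begin{equation}\label{eq:FP}
x\circ Ax\le0\quad\Longrightarrow\quad x=0 .
\end{equation}
Real eigenvalues of a P-matrix are positive, and the inverse and the transpose of a P-matrix are P-matrices.

\begin{definition}
A matrix $A$ is a PM-matrix if $A^k$ is a P-matrix for every $k\ge1$, or equivalently for every $k\in\Z$.
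\end{definition}

\subsection{What the spectrum alone implies}

The next lemma collects the information that we take from sums of minors. Arguments of this type go back to \cite{HJ}. We include a proof to keep the paper self-contained.

\begin{lemma}\label{lem:spec}
Let $A$ be a PM-matrix, and let $ru_1,\dots,ru_m$ be all its eigenvalues of modulus $r$, where $m\ge1$.
\begin{enumerate}
\item[(a)] Each $u_i$ is a root of unity of odd order, and at least one $u_i$ equals $1$.
\item[(b)] If exactly one $u_i$ equals $1$, then $m$ is odd and $u_1,\dots,u_m$ are the $m$ distinct $m$-th roots of unity.
\end{enumerate}
\end{lemma}

\begin{proof} See Appendix~\ref{app:spec}. \end{proof}

The lemma leaves three questions. i) \emph{Can a PM-matrix other than $I$ have finite order?} ii) \emph{Can Jordan blocks, or an eigenvalue of another modulus, make room for a root of unity that is otherwise excluded?} iii) \emph{Can the configuration in (b) occur with $m>1$?} The next two sections give partial answers.

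\section{Matrices of Finite Order and Spectra on a Circle}\label{sec:finite}

\subsection{Order three}

By Lemma~\ref{lem:spec}, three is the least possible order of a PM-matrix other than $I$. When $A^3=I$, the powers of $A$ are $I$, $A$ and $A^{-1}$, so the PM-property is just the P-property. Our first theorem answers question i) for this order.

\begin{theorem}\label{th:three}
If $A\in\R^{n\times n}$ is a P-matrix and $A^3=I$, then $A=I$.
\end{theorem}

\begin{proof} See Appendix~\ref{app:three}. \end{proof}

To draw a consequence for single matrices, define for $0\le s<1$
\begin{equation}\label{eq:mob}
A_{(s)}=(A+sI)(I+sA)^{-1}.
\end{equation}
If $y=Ax$ and $v=(I+sA)x$, then
\begin{equation}\label{eq:prod}
v_i\,(A_{(s)}v)_i=(x_i+sy_i)(y_i+sx_i)=(1+s^2)x_iy_i+s(x_i^2+y_i^2).
\end{equation}
By (\ref{eq:FP}), $A_{(s)}$ is a P-matrix whenever $A$ is.

\begin{corollary}\label{cor:wedge}
Let $A$ be a P-matrix that is diagonalizable over $\mathbb{C}$ and whose distinct eigenvalues are $1$, $e^{\ii\theta}$ and $e^{-\ii\theta}$, with $0<\theta<\pi$. Then $\theta<2\pi/3$.
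\end{corollary}

\begin{proof}
The matrix $A_{(s)}$ is diagonalizable with eigenvalues $1$ and $e^{\pm\ii\theta_s}$, where $\tan(\theta_s/2)=\frac{1-s}{1+s}\tan(\theta/2)$. If $\theta\ge2\pi/3$, some $s\in[0,1)$ gives $\theta_s=2\pi/3$. Then $A_{(s)}$ is a P-matrix of order three, contrary to Theorem~\ref{th:three}.
\end{proof}

\begin{remark}\rm
Kellogg's theorem gives only $\theta<\pi-\pi/n$ here. Diagonalizability cannot be dropped: by \cite{Her}, the first list in (\ref{eq:lists}) is the spectrum of a P-matrix.
\end{remark}

\subsection{Other odd orders}

For larger orders our bound depends on the rank of $A-I$, though still not on $n$.

\begin{proposition}\label{pr:rank}
Let $d\ge3$ be odd. If a P-matrix $A$ has an eigenvalue $e^{\ii\theta}$ with $\pi-\pi/d\le\theta<\pi$, then $\rank(A-I)\ge d+1$.
\end{proposition}

\begin{proof} See Appendix~\ref{app:rank}. \end{proof}

We now turn to question ii). Neither Jordan blocks nor a single eigenvalue of another modulus can circumvent the two results above.

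\begin{theorem}\label{th:circle}
Let $A\in\R^{n\times n}$ be a PM-matrix with at least $n-1$ eigenvalues of the same modulus. Suppose that $\lambda$ is a nonreal eigenvalue of $A$, and let $d$ be the order of the root of unity $\lambda/|\lambda|$. Then $d$ is coprime to $6$, and $A$ has at least $d+1$ nonreal eigenvalues.
\end{theorem}

\begin{proof} See Appendix~\ref{app:circle}. \end{proof}

\begin{corollary}\label{cor:circle}
Let $A\in\R^{n\times n}$ be a PM-matrix with at least $n-1$ eigenvalues of the same modulus. Suppose that the arguments of its eigenvalues are multiples of $2\pi/p^a$, where $p$ is prime and $a\ge1$. Then all eigenvalues of $A$ are positive if $p=3$, and also, for any $p$, if the nonreal eigenvalues of $A$ are simple.
\end{corollary}

\begin{proof}
Suppose that there are nonreal eigenvalues $\lambda$, and let $d$ be the largest of the orders of the numbers $\lambda/|\lambda|$. Theorem~\ref{th:circle} excludes $p=3$. All these orders are powers of $p$ and hence divide $d$. The nonreal eigenvalues occur in conjugate pairs, so they all have the same modulus. If they are simple, there are at most $d-1$ of them, which again contradicts Theorem~\ref{th:circle}.
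\end{proof}

\subsection{On the sharpness of the conditions}

Let $C_d$ be the cyclic permutation matrix of odd size $d\ge3$. Each power of $C_d$ is a permutation whose cycles are odd, so its principal minors are $0$ or $1$. Thus Theorems \ref{th:three} and \ref{th:circle} fail if positive minors are replaced by nonnegative ones.

For $0<s<1$ the matrix $(C_d)_{(s)}$ of (\ref{eq:mob}) is a P-matrix. Indeed, if (\ref{eq:prod}) is nonpositive for every $i$, then any two cyclically consecutive entries of $x$ are both zero or have strictly opposite signs, and on an odd cycle this forces $x=0$. The eigenvalues of $(C_d)_{(s)}$ lie on the unit circle, their largest argument tends to $\pi-\pi/d$ as $s\downarrow0$, and $\rank((C_d)_{(s)}-I)=d-1$.

Direct sums of copies of $(C_3)_{(s)}$ show that the constant $2\pi/3$ in Corollary~\ref{cor:wedge} is best possible for every multiplicity of $e^{\ii\theta}$. The matrices $(C_d)_{(s)}$ show that the angle in Proposition~\ref{pr:rank} cannot be lowered, and the matrices $(C_{d+2})_{(s)}$ show that the rank bound cannot be raised.

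\section{Simple Positive Eigenvalues}\label{sec:simple}

We now allow any number of moduli and consider question iii). For $r>0$, let $\mathcal R_r$ be the set of indices $i$ such that some right eigenvector of $A$, for an eigenvalue of modulus $r$, has a nonzero $i$-th entry. Define $\mathcal L_r$ in the same way with left eigenvectors.

\begin{theorem}\label{th:simple}
Let $r$ be a simple positive eigenvalue of a PM-matrix $A$. If $\mathcal R_r\subseteq\mathcal L_r$ or $\mathcal L_r\subseteq\mathcal R_r$, then $A$ has no other eigenvalue of modulus $r$.
\end{theorem}

\begin{proof} See Appendix~\ref{app:simple}. \end{proof}

The following conditions are stronger but easier to check. Neither mentions the nonreal eigenvalues.

\begin{corollary}\label{cor:simple}
Let $A$ be a PM-matrix whose positive eigenvalues are simple. Then all eigenvalues of $A$ are positive in each of the following cases:
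\begin{enumerate}
\item[(a)] every positive eigenvalue has a right or a left eigenvector with no zero entry;
\item[(b)] $A$ is normal.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\lambda$ be an eigenvalue. By Lemma~\ref{lem:spec}(a), $r=|\lambda|$ is an eigenvalue too. In case (a), one of $\mathcal R_r$ and $\mathcal L_r$ contains every index. In case (b), left eigenvectors are conjugates of right eigenvectors, so $\mathcal R_r=\mathcal L_r$. Theorem~\ref{th:simple} gives $\lambda=r$.
\end{proof}

\begin{remark}\rm
Condition (a) holds if no positive eigenvalue $r$ of $A$ is an eigenvalue of a principal submatrix of size $n-1$. In that case the adjugate of $rI-A$ has no zero on its diagonal, and this adjugate is the outer product of a right and a left eigenvector.
\end{remark}

\noindent\textbf{Example.} For $k$ not divisible by $3$, the elementary symmetric functions of the $k$-th powers of the lists in (\ref{eq:lists}) are the coefficients of
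\[
(1+ct+t^2)(1+t^3)=1+ct+t^2+t^3+ct^4+t^5,
\]
with $c=2$ for the first list and $c=2^k+2^{-k}$ for the second. For $k$ divisible by $3$, all entries of the lists are positive. Hence any union of positive multiples of these lists passes every test based on sums of minors. Theorem~\ref{th:circle} shows that no union of copies of the first list is the spectrum of a PM-matrix. Corollary~\ref{cor:simple} excludes unions of multiples of the second list with distinct positive entries, under either of its conditions.

\section{Conclusions}\label{sec:concl}

We have shown that P-matrices of order three do not exist, and we have proved the Hershkowitz--Johnson conjecture in every dimension for the matrices of Corollaries \ref{cor:circle} and \ref{cor:simple}. Both arguments use more than the spectrum, as any proof of the conjecture must.

The conjecture itself remains open, and our methods stop at three places. They do not exclude a PM-matrix of prime order $p\ge5$ with $\rank(A-I)\ge p+1$, because a median of more than three numbers is not controlled by the signs of two of them. They do not extend Theorem~\ref{th:circle} to two or more eigenvalues off the circle, because the interpolation in Appendix~\ref{app:circle} needs a perturbation of rank one. Finally, they do not remove the condition on $\mathcal R_r$ and $\mathcal L_r$ from Theorem~\ref{th:simple}.

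\appendix

\section{Proof of Lemma \ref{lem:spec}}\label{app:spec}

Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $A$. Suppose that $s$ of them have modulus larger than $r$, and let $\tau$ be their product. Then $\tau>0$, since real eigenvalues are positive and the others occur in conjugate pairs. Write $e_j$ for the $j$-th elementary symmetric function. For $0\le j\le m$, keeping the terms of largest modulus gives, as $k\to+\infty$,
\[
0<(\tau r^j)^{-k}\sum_{|S|=s+j}\det A^k[S]
=(\tau r^j)^{-k}e_{s+j}(\lambda_1^k,\dots,\lambda_n^k)
=e_j(u_1^k,\dots,u_m^k)+o(1).
\]
Let $\mathcal T$ be the closed subgroup of the $m$-torus generated by $u=(u_1,\dots,u_m)$. Every $v\in\mathcal T$ is a limit of powers $u^k$ with $k\to+\infty$. Hence
\[
\pi_v(t)=\prod_{i=1}^m(1+v_it)
\]
has nonnegative coefficients for all $v\in\mathcal T$. Its constant coefficient is $1$, and so is its leading coefficient, because $u_1\cdots u_m=1$. Therefore
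\begin{equation}\label{eq:two}
\pi_v(1)\ge2,\qquad\text{with equality only if }\ \pi_v(t)=1+t^m.
\end{equation}
If some $u_i$ were not a root of unity of odd order, some $v\in\mathcal T$ would have $v_i=-1$, and $\pi_v(1)=0$ would contradict (\ref{eq:two}).

Let $N$ be an odd integer with $u_i^N=1$ for all $i$, and choose $b\ge1$ with $2^b\equiv1\pmod N$. For $u_i\ne1$,
\[
\prod_{l=0}^{b-1}\bigl(1+u_i^{2^l}\bigr)=\frac{1-u_i^{2^b}}{1-u_i}=1 .
\]
If $g$ of the $u_i$ equal $1$, it follows that $\prod_{l=0}^{b-1}\pi_{u^{2^l}}(1)=2^{bg}$. By (\ref{eq:two}), $g\ge1$, which proves (a).

If $g=1$, equality holds in (\ref{eq:two}) for every factor, so $\pi_u(t)=1+t^m$. This polynomial vanishes at $-1$, so $m$ is odd. Its roots are the numbers $-1/u_i$, and (b) follows. \qedsymbol

\section{Proof of Theorem \ref{th:three}}\label{app:three}

Suppose that $A\ne I$. Define $\Phi:\R^n\to\R^n$ by
\[
\Phi_i(x)=\med\bigl(x_i,\,(Ax)_i,\,(A^2x)_i\bigr),\qquad i=1,\dots,n,
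\]
where $\med$ is the median of three real numbers. The map $\Phi$ is continuous and positively homogeneous. Since $A^3=I$ and the median is symmetric in its arguments,
\begin{equation}\label{eq:inv}
\Phi(Ax)=\Phi(x)\qquad\text{for all }x .
\end{equation}
We compute the Brouwer degree of $\Phi$ in two ways.

\subsection{The degree is one}

Let $x\ne0$. By (\ref{eq:FP}) there is an index $i$ such that $x_i$ and $(Ax)_i$ are nonzero and have the same sign. The median of three numbers lies between any two of them, so $\Phi_i(x)$ has that sign as well. Hence
\[
H_t(x)=(1-t)x+t\,\Phi(x)\ne0\qquad\text{for all }x\ne0\text{ and }0\le t\le1 .
\]
By compactness and homogeneity, $\|H_t(x)\|\ge c\|x\|$ for a constant $c>0$. Thus $H$ is a proper homotopy from the identity to $\Phi$, and $\Phi$ has degree $1$ over every point of $\R^n$.

\subsection{The degree is a multiple of three}

For $\sigma\in\{0,1,2\}^n$, let $M_\sigma$ be the matrix whose $i$-th row is the $i$-th row of $A^{\sigma_i}$. For each $x$ there is a $\sigma$ with $\Phi(x)=M_\sigma x$. Let $\mathcal H$ be the union of the hyperplanes $\{x:(A^jx)_i=(A^lx)_i\}$, over all $i$ and $0\le j<l\le2$ for which the $i$-th rows of $A^j$ and $A^l$ differ. Near a point outside $\mathcal H$, the map $\Phi$ coincides with a single $M_\sigma$. Since $A\ne I$, every fixed vector of $A$ lies in $\mathcal H$.

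The sets $M_\sigma\mathcal H$ and the ranges of the singular $M_\sigma$ have measure zero. Choose $y$ outside all of them. Then $\Phi^{-1}(y)$ is finite and disjoint from $\mathcal H$, and $\Phi$ is linear and nonsingular near each of its points. Therefore
\begin{equation}\label{eq:deg}
\sum_{x\in\Phi^{-1}(y)}\sgn\det\Phi'(x)=1 .
\end{equation}
By (\ref{eq:inv}), $A$ permutes $\Phi^{-1}(y)$. It has no fixed point there, so every orbit has three elements. Differentiating (\ref{eq:inv}) gives $\Phi'(Ax)A=\Phi'(x)$, and $\det A>0$. Hence the three points of an orbit contribute the same sign to (\ref{eq:deg}). The left side of (\ref{eq:deg}) is therefore divisible by $3$, a contradiction. \qedsymbol

\section{Proof of Proposition \ref{pr:rank}}\label{app:rank}

Give $S^1=\R/2\pi\Z$ its arc-length metric. We use the following theorem of Adams, Bush and Frick \cite{ABF}: \emph{if $w:S^1\to\R^{2k+1}$ is continuous and $w(t+\pi)=-w(t)$, then there is a set $T\subseteq S^1$ of diameter at most $2\pi k/(2k+1)$ such that the convex hull of $w(T)$ contains the origin.}

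Let $A\zeta=e^{\ii\theta}\zeta$ with $\zeta\ne0$, and put $z(t)=\operatorname{Re}(e^{\ii t}\zeta)$. The real and imaginary parts of $\zeta$ are linearly independent, so $Az(t)=z(t+\theta)\ne z(t)$. Consider the box
\[
Q(t)=\bigl\{v\in\R^n:\ (z(t)-v)\circ(z(t+\theta)-v)\le0\bigr\}.
\]
No $v\in Q(t)$ is fixed by $A$. Otherwise $x=z(t)-v$ would satisfy $x\circ Ax\le0$, so that $z(t)=v$ by (\ref{eq:FP}), and $z(t)$ would be fixed.

Thus $(A-I)Q(t)$ is a compact convex set that does not contain the origin. Let $w(t)$ be its point of least Euclidean norm. Then
\begin{equation}\label{eq:sep}
\langle w(t),(A-I)v\rangle\ge\|w(t)\|^2>0\qquad\text{for all }v\in Q(t).
\end{equation}
The boxes depend continuously on $t$ in the Hausdorff metric, and $Q(t+\pi)=-Q(t)$. Hence $w$ is continuous and $w(t+\pi)=-w(t)$.

Suppose that $\rank(A-I)\le d$, and write $d=2k+1$. The map $w$ takes values in the range of $A-I$. The quoted theorem then gives points $t_1,\dots,t_l$, at mutual distances at most $\pi-\pi/d\le\theta$, and numbers $\alpha_j>0$ with
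\begin{equation}\label{eq:dep}
\alpha_1w(t_1)+\dots+\alpha_lw(t_l)=0 .
\end{equation}
Any two of these points can be represented by real numbers $t,t'$ with $t\le t'\le t+\theta\le t'+\theta<t+2\pi$. The chords $[e^{\ii t},e^{\ii(t+\theta)}]$ and $[e^{\ii t'},e^{\ii(t'+\theta)}]$ of the unit circle therefore meet. So do their images $[z(t),z(t+\theta)]\subseteq Q(t)$ and $[z(t'),z(t'+\theta)]\subseteq Q(t')$ under the real-linear map $c\mapsto\operatorname{Re}(c\zeta)$.

The boxes $Q(t_j)$ thus intersect pairwise. Finitely many pairwise intersecting intervals have a common point, and applying this in each coordinate gives a point $v$ in all the $Q(t_j)$. The inner product of (\ref{eq:dep}) with $(A-I)v$ contradicts (\ref{eq:sep}). \qedsymbol

\section{Proof of Theorem \ref{th:circle}}\label{app:circle}

Scale $A$ so that the common modulus is $1$. An eigenvalue off the unit circle, if there is one, is simple and real, hence positive. Replacing $A$ by $A^{-1}$ if necessary, we may assume that it is $\rho>1$. Let $\Pi$ be its spectral projection, which has rank one. If there is no such eigenvalue, put $\Pi=0$ and $\rho=2$. By the Jordan decomposition and Lemma~\ref{lem:spec}(a),
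\[
A^k=U^k\exp(kL)+(\rho^k-1)\Pi,\qquad k\in\Z,
\]
where $U$ and $L$ are real, $L$ is nilpotent, and $U$ has finite odd order $N$. Here $U$ acts as $\lambda/|\lambda|$ on the generalized eigenspace of each eigenvalue $\lambda$. We show that $U$ is a PM-matrix.

Fix an integer $\kappa$ and an index set $S$. Since $\rank\Pi\le1$, there are polynomials $a_S$ and $b_S$ such that
\[
\det\bigl(U^\kappa\exp(tL)+(y-1)\Pi\bigr)[S]=a_S(t)+y\,b_S(t)\qquad\text{for all }t,y\in\R .
\]
For $k\equiv\kappa\pmod N$, the choice $t=k$, $y=\rho^k$ gives $\det A^k[S]$. All principal minors of $A^k$ are positive, and their sum is $\det(I+A^k)$. Hence
\begin{equation}\label{eq:ab}
0<a_S(k)+\rho^kb_S(k)\le2^n(1+\rho^k),\qquad k\equiv\kappa\pmod N .
\end{equation}
Dividing by $\rho^k$ and letting $k\to+\infty$ shows that $b_S$ is bounded along this progression, so $b_S$ is constant. Letting $k\to-\infty$ shows that $a_S$ is constant. By (\ref{eq:ab}), the affine function $y\mapsto a_S+yb_S$ is positive at a point below $1$ and at a point above $1$. Its value at $y=1$, which is $\det U^\kappa[S]$, is therefore positive. So $U$ is a PM-matrix.

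If $3$ divided $N$, then $U^{N/3}$ would be a P-matrix of order three, contrary to Theorem~\ref{th:three}. Since $d$ divides $N$, it is coprime to $6$.

The number $e^{\ii(\pi-\pi/d)}$ is a $d$-th root of unity, so it is a power of $\lambda/|\lambda|$ and hence an eigenvalue of some $U^\kappa$. Proposition~\ref{pr:rank} gives
\[
d+1\le\rank(U^\kappa-I)\le\rank(U-I),
\]
and the last rank is the number of nonreal eigenvalues of $A$. \qedsymbol

\section{Proof of Theorem \ref{th:simple}}\label{app:simple}

Scale $A$ so that $r=1$. Passing to $A^T$ if necessary, assume that $\mathcal R_1\subseteq\mathcal L_1$. Suppose that $A$ has $m>1$ eigenvalues of modulus $1$. By Lemma~\ref{lem:spec}(b), $m$ is odd and these eigenvalues are the simple eigenvalues $\eta^l$, $0\le l<m$, where $\eta=e^{2\pi\ii/m}$. Let $\zeta_l$ be a right eigenvector for $\eta^l$, with $\zeta_0$ real. We shall find a real vector $z\ne0$ with $z\circ Az=0$, contrary to (\ref{eq:FP}).

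\subsection{A lemma on cycles}

The digraph of a matrix $M$ has an arc $i\to j$ whenever $M_{ij}\ne0$. Cycles are directed and have no repeated vertex; loops count as cycles. Given integers $\varepsilon_1,\dots,\varepsilon_n$, the \emph{weight} of a set $T$ is $\varepsilon(T)=\sum_{i\in T}\varepsilon_i$, and the weight of a cycle is that of its vertex set.

\begin{lemma}\label{lem:cycle}
Let $m$ be odd. If $\det M[T]=0$ whenever $\varepsilon(T)\not\equiv0\pmod m$, then the weight of every cycle of $M$ is divisible by $m$.
\end{lemma}

\begin{proof}
Otherwise let $T$ be the vertex set of a shortest cycle whose weight is not divisible by $m$. The set $T$ cannot be partitioned into shorter cycles. Hence the nonzero terms in the expansion of $\det M[T]$ come from cycles through all of $T$. There is at least one such term and the determinant vanishes, so there are two different cycles $H_1$ and $H_2$ with vertex set $T$.

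Take an arc $i\to j$ of $H_2$ that is not in $H_1$. Together with the path in $H_1$ from $j$ to $i$, it forms a cycle of length less than $|T|$. Remove this cycle from the union of $H_1$ and $H_2$, with arcs counted with multiplicity. What remains has equal in-degree and out-degree at every vertex, so it decomposes into cycles. It has fewer than $2|T|$ arcs, so at most one of these cycles has length $|T|$.

Every vertex of $T$ lies on exactly two of the cycles obtained, including the one removed. Adding their weights shows that $2\varepsilon(T)$ is congruent to $0$ or to $\varepsilon(T)$ modulo $m$. Since $m$ is odd, both cases give $\varepsilon(T)\equiv0$, a contradiction.
\end{proof}

\subsection{The limit of the powers}

Let $\Pi_+$, $\Pi_0$ and $\Pi_-$ be the spectral projections of $A$ for the eigenvalues of modulus greater than, equal to and less than $1$. Let $s=\rank\Pi_+$, and let $\tau>0$ be the product of the eigenvalues of modulus greater than $1$. For $k\equiv1\pmod m$ put
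\[
X_k=\Pi_-+\Pi_0+A^{-k}\Pi_+,\qquad Y_k=A^kX_k=A^k\Pi_-+A\Pi_0+\Pi_+ .
\]
Then $\det X_k=\tau^{-k}$, and as $k\to+\infty$ these matrices converge to
\[
X=\Pi_-+\Pi_0,\qquad Y=A\Pi_0+\Pi_+ .
\]
For an index set $S$, let $F_S$ be the matrix whose $i$-th row is that of $Y$ for $i\in S$ and that of $X$ for $i\notin S$. The matrix formed in the same way from $Y_k$ and $X_k$ has determinant $\tau^{-k}\det A^k[S]>0$. Passing to the limit,
\[
\det F_S\ge0,\qquad
\sum_St^{|S|}\det F_S=\lim_k\tau^{-k}\det(I+tA^k)=t^s(1+t^m).
\]
Hence $\det F_S=0$ unless $|S|\in\{s,s+m\}$, and $\det F_{S_0}>0$ for some $S_0$ with $|S_0|=s$.

Let $S_0^c$ be the complement of $S_0$. Put $F=F_{S_0}$ and $M=F_{S_0^c}F^{-1}$, and set $\varepsilon_i=-1$ for $i\in S_0$ and $\varepsilon_i=1$ otherwise. For any $T$, let $S_0\triangle T$ be the symmetric difference. The matrix $F_{S_0\triangle T}F^{-1}$ has the rows of $M$ on $T$ and the rows of $I$ elsewhere. Therefore
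\[
\det M[T]=\frac{\det F_{S_0\triangle T}}{\det F},\qquad|S_0\triangle T|=s+\varepsilon(T).
\]
So Lemma~\ref{lem:cycle} applies, and every cycle of $M$ has weight divisible by $m$.

For complex $\mu\ne0$, let $\Theta(\mu)=\Diag(\mu^{\varepsilon_i})$. Comparing rows gives
\begin{equation}\label{eq:pencil}
\bigl(M-\Theta(\mu)\bigr)F=D(\mu)\,(Y-\mu X)=D(\mu)\bigl(\Pi_+-\mu\Pi_-+(A-\mu I)\Pi_0\bigr),
\end{equation}
where $D(\mu)$ is diagonal, with entries $-1/\mu$ on $S_0$ and $1$ elsewhere. Two facts follow from (\ref{eq:pencil}).
\begin{enumerate}
\item[(F1)] The zeros of $\det(M-\Theta(\mu))$ in $\mathbb{C}\setminus\{0\}$ are the numbers $\eta^l$, and they are simple.
\item[(F2)] The right kernel of $M-\Theta(\eta^l)$ is spanned by $F\zeta_l$. The $i$-th entry of this vector is $\eta^l(\zeta_l)_i$ for $i\in S_0$ and $(\zeta_l)_i$ otherwise. The left kernel is spanned by a vector with the same support as the left eigenvector of $A$ for $\eta^l$.
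\end{enumerate}

\subsection{A cyclic grading of the eigenvectors}

Let $K$ be a strongly connected component of the digraph of $M$, and let $M_K$ and $\Theta_K$ denote principal submatrices on $K$. Assign the value $\varepsilon_i$ to each arc $i\to j$. A closed walk decomposes into cycles, so the values along it add up to $0$ modulo $m$. Since $K$ is strongly connected, there are residues $h_i\in\Z/m\Z$, $i\in K$, with $h_j=h_i+\varepsilon_i$ for every arc $i\to j$ inside $K$. With $\Gamma_K=\Diag(\eta^{h_i})$ this says that $\Gamma_K^{-1}M_K\Gamma_K=\Theta_K(\eta)M_K$, and hence
\begin{equation}\label{eq:grade}
\Gamma_K^{-1}\bigl(M_K-\Theta_K(\eta\mu)\bigr)\Gamma_K=\Theta_K(\eta)\bigl(M_K-\Theta_K(\mu)\bigr).
\end{equation}

The determinant of $M-\Theta(\mu)$ is the product of the determinants of its diagonal blocks $M_K-\Theta_K(\mu)$. By (F1), exactly one block, say that of $K_0$, is singular at $\mu=1$. By (\ref{eq:grade}), this block is singular at every $\eta^l$. By (F1) again, all other blocks are nonsingular at these points. The kernel of the block of $K_0$ at $\eta^l$ is one-dimensional, since a larger kernel would produce a multiple zero.

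The matrix $M-\Theta(\eta^l)$ is block triangular after a permutation, and its only singular diagonal block is that of $K_0$. Its right null vector therefore vanishes on every component from which $K_0$ cannot be reached. Its left null vector vanishes on every component that cannot be reached from $K_0$. By (F2), $\mathcal R_1\cap\mathcal L_1\subseteq K_0$. As $\mathcal R_1\subseteq\mathcal L_1$, every $\zeta_l$ is supported in $K_0$.

It follows that the restriction of $F\zeta_l$ to $K_0$ spans the kernel of $M_{K_0}-\Theta_{K_0}(\eta^l)$. By (\ref{eq:grade}), this kernel is also spanned by $\Gamma_{K_0}^l$ applied to the restriction of $F\zeta_0=\zeta_0$. Put $c_i=h_i-1$ for $i\in K_0\cap S_0$, and $c_i=h_i$ for $i\in K_0\setminus S_0$. By (F2), we may rescale $\zeta_1,\dots,\zeta_{m-1}$ so that
\[
(\zeta_l)_i=\eta^{lc_i}(\zeta_0)_i,\qquad i\in K_0,\quad0\le l<m .
\]

For $j\in\Z/m\Z$, let $z_j$ be the real vector that agrees with $\zeta_0$ on $\{i\in K_0:c_i=j\}$ and vanishes elsewhere. Then $\zeta_l=\sum_j\eta^{lj}z_j$, and the equations $A\zeta_l=\eta^l\zeta_l$ become
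\[
\sum_j\eta^{lj}\,(Az_j-z_{j-1})=0,\qquad0\le l<m .
\]
Fourier inversion gives $Az_j=z_{j-1}$ for all $j$. Since $m>1$, the vectors $z_j$ and $z_{j-1}$ have disjoint supports, so $z_j\circ Az_j=0$. Their sum over $j$ is $\zeta_0\ne0$, so some $z_j$ is nonzero. This contradicts (\ref{eq:FP}). \qedsymbol

\end{document}
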